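\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Dt}{\Delta t}
\newcommand{\sdiv}{\operatorname{div}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
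\newcommand{\mean}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Statistical error bounds for doubly-diffusive flows]{Error control beyond the predictability horizon: Statistical a priori and a posteriori bounds for doubly-diffusive flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{65M15; 65M60; 76R50; 76D06; 35R60}
\keywords{{\it A priori} and {\it a posteriori} error bounds; Divergence-conforming methods; Double diffusion; Hydrodynamic instability; Leray--Hopf solutions; Random forcing.}

\begin{abstract}
Error bounds for an unstable flow must grow exponentially in time. We prove that this growth disappears if the error is measured in distribution and the momentum equation contains a non-degenerate Gaussian force, which may be arbitrarily weak and of any finite smoothness. For a divergence-conforming discretisation of doubly-diffusive flow on adaptively changing meshes, in two or three dimensions, a residual estimator bounds the distance between the law of the computed trajectory and the law of every non-anticipating Leray--Hopf solution. The constant does not depend on the final time. It is polynomial in the physical parameters and in the size of the computed solution. No smallness, stability, ergodicity, regularity or uniqueness of the exact flow is assumed. For smooth flows we obtain an {\it a priori} bound of optimal order in the same sense, and we show that a polynomial resolution makes the estimator small. For constant viscosity on convex domains, the same computation bounds the probability of blow-up. An example shows that the force cannot be omitted and that its amplitude enters with the correct order.
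\end{abstract}

\maketitle

\section{Introduction and problem formulation}

\subsection{Scope}
Sediment that settles through salt-stratified water forms fingers and plumes out of perturbations too small to be measured or resolved \cite{burns15,reali17}. We ask in which sense a finite element simulation of such a flow can be certified. The model is
\begin{subequations}\label{eq:model}
\begin{align}
\partial_t\bu+(\bu\cdot\nabla)\bu&=\sdiv\bigl(\nu(c)\nabla\bu\bigr)-\nabla p+(\alpha s+\beta c)\bg+\ff,\qquad \sdiv\bu=0,\\
\partial_t s+\bu\cdot\nabla s&=\frac{1}{\mathrm{Sc}}\Delta s,\\
\partial_t c+(\bu-v_{\mathrm p}\be_d)\cdot\nabla c&=\frac{1}{\tau\,\mathrm{Sc}}\Delta c,
\end{align}
\end{subequations}
in $Q_T=\Omega\times(0,T)$, with $\Omega\subset\mathbb R^d$ and $d\in\{2,3\}$. The unknowns are the velocity $\bu$, the pressure $p$, the salinity $s$ and the particle concentration $c$. The viscosity $\nu$ depends on $c$. Further, $\bg$ is gravity, $v_{\mathrm p}$ is the settling speed, $\be_d$ is the vertical unit vector, $\mathrm{Sc}$ is the Schmidt number, $\tau$ is the ratio of the diffusivities, and $\ff$ is a body force. We write $U=(\bu,s,c)$. The Navier--Stokes equations are the special case $s=c=0$.

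B\"urger, Khan, M\'endez and Ruiz-Baier \cite{bkmr} discretise \eqref{eq:model}, with $\ff=\boldsymbol 0$, by Brezzi--Douglas--Marini (BDM) and Lagrange elements. They derive {\it a priori} and {\it a posteriori} error bounds for sufficiently small solutions. Smallness excludes the instabilities that the method is meant to compute, and it cannot be dropped without a price. Near a state with growth rate $\gamma$, the ratio of error to estimator can be of order $e^{\gamma T}$ (see Section~\ref{sec:example}). An estimator of size $\bar\eta$ then certifies a time interval of length $O(\log(1/\bar\eta))$ only. Simulations are routinely run much longer, in the expectation that their statistics are still correct.

We justify this expectation when $\ff$ has a random part, of any amplitude $\sigma>0$. Say that a run of the adaptive method \emph{passes} if its accumulated residual estimator is at most $\delta$ and a computable norm of the discrete solution $U_h$ stays below $R$. Our main result, Theorem~\ref{thm:main}, implies that
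\begin{equation}\label{eq:intro}
\bigl|\EE\,Q(U)-\EE\,Q(U_h)\bigr|\le \PP(\text{the run does not pass})+CR^{a}\Bigl(\delta+\frac{\delta}{\sigma}\Bigr)
\end{equation}
for every functional $Q$ of the whole trajectory that takes values in $[0,1]$ and has Lipschitz constant one in the energy norm. Here $R$ also bounds the physical parameters, and $C$ and $a$ are independent of $T$, $R$ and $\sigma$. The right-hand side involves only the computation, and the probability in it can be estimated by repeating the run. The bound holds for every non-anticipating Leray--Hopf solution, also in three dimensions. If $\bar\eta$ is the root mean square of the estimator in time, then $\delta\approx\bar\eta\sqrt T$. The certified time interval is therefore of order $(\sigma/\bar\eta)^2$ instead of $\log(1/\bar\eta)$.

The exponential factor is a long-recognised obstacle to error control in fluid dynamics. It has been avoided for stable flows \cite{heywood86} and for nearly parallel flows \cite{johnson95}. {\it A posteriori} estimates and error representations for the transient Navier--Stokes equations are given in, e.g., \cite{defrutos11,burman26}. Numerical verification of regularity in three dimensions was introduced in \cite{ccrt} and developed in \cite{dashti08,brunk25}. Those criteria ask for a residual smaller than the inverse of a Gronwall factor. On the statistical side, convergence of stationary statistics without a rate is proved in \cite{wang10}. The result closest to ours is due to Glatt-Holtz and Mondaini \cite{ghm}. They obtain time-uniform {\it a priori} bounds for a spectral discretisation of the two-dimensional periodic stochastic Navier--Stokes equations, by combining finite-time error estimates with a contraction property of the Markov semigroup. Our bounds concern entire trajectories and use neither ingredient. We know of no earlier {\it a posteriori} bound for unstable incompressible flows that is free of exponentials in both the final time and the Reynolds number.

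The proof compares the exact flow with a run of the scheme for a slightly different force. A feedback term in that force keeps the two together, and it is too small to be distinguished from the noise. This principle is the generalised coupling of ergodic theory \cite{ems,hms,kuksin12}, which Kulik and Scheutzow \cite{kulik20} used to prove weak uniqueness and stability for delay equations. That feedback on the large scales synchronises a viscous flow goes back to \cite{foiasprodi,aot}. See \cite{fjt} for feedback on the velocity alone in convection, \cite{biswas21} for three dimensions, and \cite{gnt} for finite elements. The discretisation residual cannot itself be absorbed in the noise, since it is rough and lies partly in equations that carry no noise. We apply a delayed, smooth feedback to the \emph{algorithm} and leave the exact flow untouched. The algorithm is a function of the force even if the exact flow is not, and it need not be a continuous function. This is what admits weak solutions and adaptive meshes. The feedback occurs only in the proof, and the scheme is not modified.

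The rest of this section fixes the notion of solution and proves a stability estimate. Section~\ref{sec:feedback} constructs the modified force. Section~\ref{sec:fe} introduces the method and proves the {\it a priori} bound. Section~\ref{sec:apost} contains the main theorem, its application to blow-up, and a bound on the resolution needed to pass the test. Section~\ref{sec:example} addresses sharpness. The exponent $a$ is not optimised, we do not prove a lower bound of the error by the estimator, and we report no computations.

\subsection{Preliminaries}
Let $\Omega$ be a bounded polytope with Lipschitz boundary, and let $T\ge1$. We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ and $\|\cdot\|_m$ for the norm of $H^m(\Omega)$. Let $\bV$ be the space of solenoidal fields in $\bH^1_0(\Omega)$. Its closure $\bH$ in $\bL^2(\Omega)$ consists of the solenoidal fields with zero normal trace. The norm dual to $\|\nabla\cdot\|_0$, on $\bV$ or on $H_0^1(\Omega)$, is $\|\cdot\|_*$. Trajectories are elements of $L^2(Q_T)^{d+2}$, with its Borel $\sigma$-algebra. We compare them in the energy norm
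\[
\tnorm{U}^2\coloneqq\sup_{0\le t\le T}\|U(t)\|_0^2+\int_0^T\|\nabla_hU\|_0^2 ,
\]
where $\nabla_h$ is the elementwise gradient.

Let $\Phi$ be the standard normal distribution function. For $A\ge0$ and $q\in[0,1]$ put
\begin{equation}\label{eq:PhiA}
\Phi_A(q)\coloneqq\Phi\bigl(\Phi^{-1}(q)-A\bigr)\ \ge\ q-A/\sqrt{2\pi}.
\end{equation}
Thus $\Phi_A$ lowers a probability by $A$ standard deviations.

\subsection{Additional assumptions and weak formulation}\label{sec:weak}
Put $w=(w_1,w_2)=(s,c)$, $\kappa_1=1/\mathrm{Sc}$, $\kappa_2=1/(\tau\mathrm{Sc})$, $\bb_1=\boldsymbol0$, $\bb_2=v_{\mathrm p}\be_d$ and $\bG(w)=(\alpha w_1+\beta w_2)\bg$. On $\partial\Omega$ we impose $\bu=\boldsymbol0$ and $w=w^D$, where $w^D$ is affine. This allows a background stratification. The initial datum $U_0\in\bH\times L^2(\Omega)^2$ is fixed. Let $R\ge2$ be any number such that
\[
R^{-1}\le\nu,\ \kappa_1,\ \kappa_2\le R,\qquad \operatorname{Lip}(\nu),\ |\alpha\bg|,\ |\beta\bg|,\ |v_{\mathrm p}|,\ \|w^D\|_{W^{1,\infty}(\Omega)}\le R .
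\]
The force is a Gaussian random element of $\mathbb F\coloneqq L^2(Q_T)^d$ with arbitrary mean. We assume that, for some $\sigma>0$ and some integer $r\ge1$,
\begin{equation}\label{eq:noise}
\operatorname{Var}\int_0^T(\ff,\bv)\ \ge\ \sigma^2\|\bv\|_{H^{-r}(Q_T)}^2\qquad\text{for all }\bv\in\mathbb F,
\end{equation}
where $H^{-r}$ is the dual of $H^r_0$. For example, \eqref{eq:noise} holds if the components of $\ff-\EE\ff$ are independent stationary fields whose spectral density is at least a suitable multiple of $\sigma^2(1+|\omega|^2)^{-r}$, $\omega\in\mathbb R^{d+1}$. This covers Mat\'ern fields of every smoothness. Forces that vanish on $\partial Q_T$ are also admissible. The equations for $s$ and $c$ carry no noise.

Throughout, $C$ and $a$ denote constants that depend only on $\Omega$, $r$, the polynomial degree and the shape regularity of the meshes. We write $X\lesssim Y$ for $X\le CR^aY$, and we call a number $\Gamma=CR^a$ \emph{polynomial}. None of these constants depends on $T$, $\sigma$ or $U_0$.

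For $\bv\in\bV$, $\varphi\in H^1_0(\Omega)$ and $i=1,2$ define
\begin{align*}
\langle\cN_0(U),\bv\rangle&\coloneqq(\nu(c)\nabla\bu,\nabla\bv)+((\bu\cdot\nabla)\bu,\bv)-(\bG(w),\bv),\\
\langle\cN_i(U),\varphi\rangle&\coloneqq\kappa_i(\nabla w_i,\nabla\varphi)+((\bu-\bb_i)\cdot\nabla w_i,\varphi).
\end{align*}
A \emph{Leray--Hopf solution} is a function $U=(\bu,w)$, weakly continuous in time with values in $L^2$, such that $U(0)=U_0$, $\bu\in L^2(0,T;\bV)$, $y_i\coloneqq w_i-w_i^D\in L^2(0,T;H_0^1(\Omega))$, and
\begin{equation}\label{eq:weak}
\partial_t\bu+\cN_0(U)=\ff\ \text{ in }L^1(0,T;\bV'),\qquad \partial_tw_i+\cN_i(U)=0\ \text{ in }L^1(0,T;H^{-1}(\Omega)).
\end{equation}
In addition, for $t'=0$ and almost every $t'>0$, and for all $t>t'$, we require
\begin{subequations}\label{eq:energy}
\begin{align}
\tfrac12\|\bu(t)\|_0^2+\int_{t'}^t(\nu(c)\nabla\bu,\nabla\bu)&\le\tfrac12\|\bu(t')\|_0^2+\int_{t'}^t(\bG(w)+\ff,\bu),\\
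\tfrac12\|y_i(t)\|_0^2+\int_{t'}^t\kappa_i\|\nabla y_i\|_0^2&\le\tfrac12\|y_i(t')\|_0^2-\int_{t'}^t((\bu-\bb_i)\cdot\nabla w_i^D,y_i).
\end{align}
\end{subequations}
A random Leray--Hopf solution is \emph{non-anticipating} if, for every $t$, the conditional law of $U|_{(0,t)}$ given $\ff$ depends only on $\ff|_{(0,t)}$. We do not require $U$ to be a function of $\ff$. The usual Galerkin construction yields solutions of this kind, since the approximations are causal functions of $\ff$ and the property passes to limits of the joint laws.

\subsection{Stability of the continuous problem}
Let $\tilde U=(\tilde\bu,\tilde w)$ be Lipschitz in time with values in $\bV\times(w^D+H^1_0(\Omega)^2)$, and suppose that at all times
\begin{equation}\label{eq:refbound}
\|\nabla\tilde\bu\|_{L^3(\Omega)}+\|\tilde w\|_{L^\infty(\Omega)}\le CR.
\end{equation}
Its residuals for a force $\tilde\ff\in\mathbb F$ are
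\[
\cR_0\coloneqq\tilde\ff-\partial_t\tilde\bu-\cN_0(\tilde U),\qquad\cR_i\coloneqq-\partial_t\tilde w_i-\cN_i(\tilde U).
\]
The following relative energy estimate shows that only the $L^2$ norm of the \emph{velocity} error can drive growth.

\begin{lemma}[Stability]\label{lem:stab}
Let $U$ be a Leray--Hopf solution with force $\ff$. Put $\bz=\bu-\tilde\bu$, $\theta=w-\tilde w$, $\bphi=\ff-\tilde\ff$ and $|\bv|^2=\|\nabla\bv\|_0^2/(2R)$. There are polynomial numbers $\lambda,L\ge1$ such that the functions
\[
E=\|\bz\|_0^2+\lambda\|\theta\|_0^2,\qquad D=|\bz|^2+\|\nabla\theta\|_0^2,\qquad\varrho=L\sum_{i=0}^2\|\cR_i\|_*
\]
satisfy, for all $0\le t'\le t\le T$ and $\bv\in\bV$,
\begin{align}
E(t)+2\int_0^tD&\le E(0)+\int_0^t\bigl(L\|\bz\|_0^2+\varrho^2+2(\bphi,\bz)\bigr),\label{eq:stab1}\\
|(\bz(t)-\bz(t'),\bv)|&\le L|\bv|\int_{t'}^t\bigl(D^{1/2}+D+\varrho+\|\bphi\|_0\bigr).\label{eq:stab2}
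\end{align}
\end{lemma}

\begin{proof}
The functions $\tilde\bu$ and $\tilde w_i-w_i^D$ are admissible tests in \eqref{eq:weak}. We expand $\|\bz\|_0^2$ and $\|\theta_i\|_0^2$, and use \eqref{eq:weak}, \eqref{eq:energy} and the skew-symmetry of the convective terms. This gives
\begin{align*}
\tfrac12\|\bz(t)\|_0^2+\int_0^t(\nu(c)\nabla\bz,\nabla\bz)&\le\tfrac12\|\bz(0)\|_0^2+\int_0^t\Bigl[((\nu(\tilde c)-\nu(c))\nabla\tilde\bu,\nabla\bz)-((\bz\cdot\nabla)\tilde\bu,\bz)\\
&\hspace{3.4cm}+(\bG(\theta)+\bphi,\bz)+\langle\cR_0,\bz\rangle\Bigr],\\
\tfrac12\|\theta_i(t)\|_0^2+\int_0^t\kappa_i\|\nabla\theta_i\|_0^2&\le\tfrac12\|\theta_i(0)\|_0^2+\int_0^t\bigl[(\tilde w_i\bz,\nabla\theta_i)+\langle\cR_i,\theta_i\rangle\bigr].
\end{align*}
By \eqref{eq:refbound} and $H^1\subset L^6$, the first two terms in the first bracket are $\lesssim(\|\nabla\theta\|_0+\|\bz\|_0)\|\nabla\bz\|_0$. The inequalities of Poincar\'e and Young give a polynomial $K$ with
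\begin{align*}
\|\bz(t)\|_0^2+\frac1R\int_0^t\|\nabla\bz\|_0^2&\le\|\bz(0)\|_0^2+\int_0^t\Bigl[K\bigl(\|\nabla\theta\|_0^2+\|\bz\|_0^2+\|\cR_0\|_*^2\bigr)+2(\bphi,\bz)\Bigr],\\
\|\theta(t)\|_0^2+\frac1R\int_0^t\|\nabla\theta\|_0^2&\le\|\theta(0)\|_0^2+K\int_0^t\bigl(\|\bz\|_0^2+\|\cR_1\|_*^2+\|\cR_2\|_*^2\bigr).
\end{align*}
Adding $\lambda=R(K+2)$ times the second inequality to the first proves \eqref{eq:stab1}. The same H\"older estimates show that, at any fixed time and for any $U$ in $\bV\times(w^D+H_0^1(\Omega)^2)$,
\begin{equation}\label{eq:lip}
\sum_{i=0}^2\|\cN_i(U)-\cN_i(\tilde U)\|_*\lesssim(1+\|\nabla\bz\|_0)(\|\nabla\bz\|_0+\|\nabla\theta\|_0).
\end{equation}
Since $\partial_t\bz=\bphi+\cR_0-\cN_0(U)+\cN_0(\tilde U)$, this yields \eqref{eq:stab2}.
\end{proof}

\section{Stabilisation by a change of the force}\label{sec:feedback}

Applying Gronwall's lemma to \eqref{eq:stab1} with $\bphi=\boldsymbol0$ would produce the factor $e^{LT}$. We choose instead a $\bphi$ that cancels the growth and has little effect on the law of the force.

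A random force $\tilde\ff$, possibly defined on an extension of the probability space, is called a \emph{$\delta$-perturbation} of $\ff$ if $\|\tilde\ff-\ff\|_{H^r(Q_T)}\le\delta$ almost surely and, for all Borel sets $\mathcal G\subset\mathbb F$,
\begin{equation}\label{eq:pert}
\PP(\tilde\ff\in\mathcal G)\ge\Phi_{\delta/\sigma}\bigl(\PP(\ff\in\mathcal G)\bigr),\qquad\PP(\ff\in\mathcal G)\ge\Phi_{\delta/\sigma}\bigl(\PP(\tilde\ff\in\mathcal G)\bigr).
\end{equation}

\subsection{The feedback}
Fix $b\in C_c^\infty((\frac23,1))$ with $b\ge0$ and $\int b=1$. Given $L\ge1$, put
\[
\ell\coloneqq\frac1{12L^2},\qquad\varepsilon\coloneqq\frac{c_b}{L^{8}},
\]
where $0<c_b\le\frac1{10}$ is so small that $32c_b^{1/2}\le\frac13$ and $16\|b\|_{L^2}c_b^{1/4}\le\frac13$. Divide $(0,T]$ into intervals $I_n=(t_n,t_{n+1}]$, $0\le n<N$, of lengths $\varepsilon_n\in[\varepsilon/4,\varepsilon]$. Set $b_n(t)=b((t-t_n)/\varepsilon_n)$.

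Consider the cubes of the grid $\ell\mathbb Z^d$ that lie in $\Omega$ at distance more than $2\ell$ from $\partial\Omega$. Let $Y\subset\bL^2(\Omega)$ consist of the fields that are constant on each of these cubes and vanish elsewhere. Let $P$ be the orthogonal projection onto $Y$, let $\rho_\ell$ be a standard mollifier of radius $\ell$, and put $S\bv=\rho_\ell*P\bv\in C_c^\infty(\Omega)^d$. Then $\|S\bv\|_0\le\|\bv\|_0$. The Poincar\'e inequality on the cubes and in the boundary strip gives $\|\bv-P\bv\|_0\le C\ell\|\nabla\bv\|_0$ for $\bv\in\bH_0^1(\Omega)$, and hence
\begin{equation}\label{eq:S}
\|\bv-S\bv\|_0\le C\ell\|\nabla\bv\|_0\qquad\text{for all }\bv\in\bH_0^1(\Omega).
\end{equation}

Let $0<\delta\le1$. For $\bz\in\mathbb F$, let $\bar\bz_n$ be the mean of $\bz$ over the first third of $I_n$, and put $Z_n=\varepsilon_n\|\bar\bz_n\|_0^2$. The feedback acts during the last third of $I_n$. It is
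\begin{equation}\label{eq:feedback}
\bphi=-2L\,\iota_n\,b_n\,S\bar\bz_n\ \text{ on }I_n,\qquad
\iota_n\coloneqq\begin{cases}1&\text{if }Z_0+\dots+Z_n\le3\delta^2,\\0&\text{otherwise.}\end{cases}
\end{equation}
The switch $\iota_n$ ensures that $\sum_n\iota_nZ_n\le3\delta^2$ for every $\bz$.

The next hypotheses cover both Lemma~\ref{lem:stab} and its discrete counterpart.
\begin{itemize}
\item[(H1)] $\mathcal V\subset\bL^2(\Omega)$ is a Hilbert space with norm $|\cdot|$, and $\|\bv-S\bv\|_0\le L\ell|\bv|$ and $\|\bv\|_0\le L|\bv|$ on $\mathcal V$. The function $E$ is bounded, $D$ is integrable, $\|\bz\|_0^2\le E$, and $\bz\in\mathcal V$ with $|\bz|^2\le D$ almost everywhere. The number $E_0\ge0$ and the function $\varrho\ge0$ satisfy $E_0+\int_0^T\varrho^2\le\delta^2$.
\item[(H2)] For every $n$ and $t\in I_n$ there is $t^+\in I_n$, $t^+\ge t$, with
\[
E(t)+2\int_0^{t^+}D\le E_0+\int_0^{t^+}\bigl(L\|\bz\|_0^2+\varrho^2+2(\bphi,\bz)\bigr).
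\]
\item[(H3)] For every $n$, all $t,t'\in I_n$ and all $\bv\in\mathcal V$,
\[
|(\bz(t)-\bz(t'),\bv)|\le L|\bv|\int_{I_n}\bigl(D^{1/2}+D+\varrho+\|\bphi\|_0\bigr).
\]
\end{itemize}

\begin{lemma}\label{lem:feedback}
If \eqref{eq:feedback} and {\rm(H1)--(H3)} hold, then $\sup_{(0,T]}E\le4\delta^2$ and $\int_0^TD\le2\delta^2$.
\end{lemma}

\begin{proof}
Put $D_n=\int_{I_n}D$, $\varrho_n=\int_{I_n}\varrho^2$, $\Sigma_n=D_n+\varrho_n+Z_n$ and
\[
F_n\coloneqq E_0+\int_0^{t_n}\bigl(L\|\bz\|_0^2+\varrho^2+2(\bphi,\bz)-2D\bigr).
\]
By (H2), $F_n\ge0$. We prove by induction that
\begin{equation}\label{eq:induction}
F_n+\sum_{m<n}(D_m+Z_m)\le E_0+2\sum_{m<n}\varrho_m .
\end{equation}
This holds for $n=0$. Assume it for some $n<N$. Then $F_n+\varrho_n\le2\delta^2$.

\emph{Step 1: a rough bound.} Let $K_n=\sup_{I_n}E$. Whatever the value of $\iota_n$, we have $\int_{I_n}\|\bphi\|_0\le2L\varepsilon_n\|\bar\bz_n\|_0$. Hence (H2) gives, for $t\in I_n$,
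\[
E(t)+2\int_{t_n}^{t^+}D\le F_n+\varrho_n+5L\varepsilon K_n\le2\delta^2+\tfrac12K_n .
\]
Thus $K_n\le4\delta^2$ and $D_n\le2\delta^2\le2$. In particular $Z_n\le4\varepsilon\delta^2\le\delta^2$. Together with \eqref{eq:induction}, this shows that $\iota_n=1$.

\emph{Step 2: the error is nearly constant on $I_n$.} Take $\bv=\bz(t)-\bar\bz_n$ in (H3), average over $t'$ in the first third of $I_n$, and integrate over $t\in I_n$. We have $\int_{I_n}|\bz-\bar\bz_n|\le4(\varepsilon D_n)^{1/2}$. Since $D_n\le2$ and $\varepsilon\le1$, the integral in (H3) is at most
\[
(1+\sqrt2)D_n^{1/2}+\varrho_n^{1/2}+2LZ_n^{1/2}\le4L\Sigma_n^{1/2}.
\]
Therefore
\[
W_n\coloneqq\int_{I_n}\|\bz-\bar\bz_n\|_0^2\le16L^2\varepsilon^{1/2}\Sigma_n .
\]

\emph{Step 3: the balance.} First, $L\int_{I_n}\|\bz\|_0^2\le2LZ_n+2LW_n$. Next, $\varepsilon_n|\bar\bz_n|^2\le3D_n$, so (H1) gives
\[
\varepsilon_n(S\bar\bz_n,\bar\bz_n)\ge Z_n-L\ell(3Z_nD_n)^{1/2}\ge Z_n-L\ell\Sigma_n .
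\]
Consequently
\begin{align*}
2\int_{I_n}(\bphi,\bz)&=-4L\varepsilon_n(S\bar\bz_n,\bar\bz_n)-4L\int_{I_n}b_n(S\bar\bz_n,\bz-\bar\bz_n)\\
&\le-4LZ_n+4L^2\ell\Sigma_n+4L\|b\|_{L^2}(Z_nW_n)^{1/2}.
\end{align*}
Adding these estimates and using Step 2, we find
\[
F_{n+1}-F_n\le-2Z_n-2D_n+\varrho_n+\bigl(32L^3\varepsilon^{1/2}+4L^2\ell+16L^2\|b\|_{L^2}\varepsilon^{1/4}\bigr)\Sigma_n .
\]
The factor in front of $\Sigma_n$ is at most one, by the choice of $\ell$ and $\varepsilon$. This proves \eqref{eq:induction} for $n+1$. The assertions follow from Step 1 and from \eqref{eq:induction} with $n=N$.
\end{proof}

\subsection{The law of the modified force}
The following discrete form of Girsanov's theorem is known as the composition rule for Gaussian differential privacy \cite{dong22,smith22}. We include its proof.

\begin{lemma}\label{lem:gauss}
Let $(\cF_n)_{n=0}^N$ be a filtration and let $\ff_0$ be $\cF_0$-measurable. For $n<N$, let $\xi_n$ be a standard Gaussian vector in $Y$ that is $\cF_{n+1}$-measurable and independent of $\cF_n$. Let $a_n\in Y$ be $\cF_n$-measurable, with $\sum_n\|a_n\|_0^2\le A^2$ for a constant $A>0$. For a Borel set $\mathcal G$ put $q=\PP((\ff_0,\xi)\in\mathcal G)$ and $\tilde q=\PP((\ff_0,\xi+a)\in\mathcal G)$. Then $\tilde q\ge\Phi_A(q)$ and $q\ge\Phi_A(\tilde q)$.
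\end{lemma}

\begin{proof}
Adjoin a standard real Gaussian $\xi_N$ independent of $\cF_N$, and put
\[
X=\sum_{n<N}(a_n,\xi_n)+\Bigl(A^2-\sum_{n<N}\|a_n\|_0^2\Bigr)^{1/2}\xi_N .
\]
Successive conditioning gives $\EE\exp(xX-x^2A^2/2)=1$ for all real $x$. So $X$ is normal with mean zero and variance $A^2$. Let $\mathbb Q=\exp(-X-A^2/2)\,\PP$. The same conditioning gives
\[
\EE_{\mathbb Q}\Bigl[\psi(\ff_0)\exp\sum_{n<N}(y_n,\xi_n+a_n)\Bigr]=\EE\psi(\ff_0)\,\exp\Bigl(\frac12\sum_{n<N}\|y_n\|_0^2\Bigr)
\]
for bounded $\psi$ and fixed $y_n\in Y$. Hence the event $B=\{(\ff_0,\xi+a)\in\mathcal G\}$ has $\mathbb Q(B)=q$ and $\PP(B)=\tilde q$. The density of $\mathbb Q$ decreases in $X$, so
\[
q\le\mathbb Q\bigl(X\le A\Phi^{-1}(\tilde q)\bigr)=\Phi\bigl(\Phi^{-1}(\tilde q)+A\bigr).
\]
This is the first inequality. Applied to the complement of $\mathcal G$, it gives the second.
\end{proof}

\begin{theorem}\label{thm:transfer}
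Let $U$ be non-anticipating. Let $(U,\tilde\ff)\mapsto\bz[U,\tilde\ff]\in\mathbb F$ be a Borel map such that, for each $t$, the restriction of $\bz$ to $(0,t)$ depends only on the restrictions of $U$ and $\tilde\ff$ to $(0,t+\varepsilon/12)$. Then there is a $(CL^{10r+1}\delta)$-perturbation $\tilde\ff$ of $\ff$ such that $\bz=\bz[U,\tilde\ff]$ and $\bphi=\ff-\tilde\ff$ satisfy \eqref{eq:feedback} almost surely.
\end{theorem}

\begin{proof}
Define $\mathcal J:Y^N\to C_c^\infty(Q_T)^d$ by $\mathcal Jy=\sum_n\varepsilon_n^{-1/2}b_n\,\rho_\ell*y_n$. The terms have disjoint supports in time. So the norm of $\mathcal J$ as a map into $H_0^r(Q_T)^d$ is at most $\Lambda\coloneqq C(\varepsilon\ell)^{-r}$, independently of $N$.

Let $\xi$ be a standard Gaussian vector in $Y^N$. By \eqref{eq:noise}, the covariance of $(\sigma/\Lambda)\mathcal J\xi$ is dominated by that of $\ff$. Their difference is a nonnegative operator of trace class. Hence
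\begin{equation}\label{eq:split}
\ff=\ff_0+\frac\sigma\Lambda\,\mathcal J\xi
\end{equation}
in law, with a Gaussian $\ff_0$ independent of $\xi$. We extend the probability space by drawing $(\ff_0,\xi)$ from its conditional law given the sum $\ff$, conditionally independently of $U$. Then \eqref{eq:split} holds almost surely.

Put $t_n'=t_n+\frac23\varepsilon_n$. For $n<N$ let $\cF_n$ be generated by $\ff_0$, $\xi_0,\dots,\xi_{n-1}$ and $U|_{(0,t_n')}$, and let $\cF_N$ be generated by $\ff_0$, $\xi$ and $U$. The conditional law of $U|_{(0,t_n')}$ given $(\ff_0,\xi)$ equals its conditional law given $\ff$. It therefore depends only on $\ff|_{(0,t_n')}$, which is a function of $(\ff_0,\xi_0,\dots,\xi_{n-1})$. It follows that $\xi_n$ is independent of $\cF_n$.

We now define $\tilde\ff=\ff_0+(\sigma/\Lambda)\mathcal J(\xi+a)$ recursively. Once $a_0,\dots,a_{n-1}$ are known, $\tilde\ff|_{(0,t_n')}$ is known and $\cF_n$-measurable. Since $\varepsilon/12\le\varepsilon_n/3$, so are $\bar\bz_n$ and $\iota_n$. Put
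\[
a_n\coloneqq\frac{2L\Lambda}{\sigma}\,\iota_n\,\varepsilon_n^{1/2}P\bar\bz_n .
\]
Then \eqref{eq:feedback} holds, and $\sum_n\|a_n\|_0^2\le12(L\Lambda\delta/\sigma)^2$. Thus $\|\tilde\ff-\ff\|_{H^r(Q_T)}\le4L\Lambda\delta$, and Lemma~\ref{lem:gauss} applies with $A=4L\Lambda\delta/\sigma$. Finally, $L\Lambda\le CL^{10r+1}$.
\end{proof}

\section{Finite element discretisation and {\it a priori} error bounds}\label{sec:fe}

Meshes $\mathcal T_h$ are taken from a countable, uniformly shape-regular family of conforming simplicial partitions of $\Omega$. The set of facets is $\mathcal E_h$. Jumps and averages are denoted by $\jump{\cdot}$ and $\mean{\cdot}$, and both equal the trace on boundary facets. Fix $k\ge1$. Let $\bX_h\subset\bH$ be the space of solenoidal BDM fields of degree $k$ with zero normal trace, and let $\mathcal M_h\subset H_0^1(\Omega)$ be the Lagrange space of degree $k$. Put
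\[
J_h(\bv)^2\coloneqq\sum_{e\in\mathcal E_h}h_e^{-1}\|\jump{\bv}\|_{0,e}^2,\qquad\|\bv\|_{1,h}^2\coloneqq\|\nabla_h\bv\|_0^2+J_h(\bv)^2 .
\]
We use the interior penalty and upwind forms of \cite{bkmr}:
\begin{align*}
a_1^h(c;\bu,\bv)&\coloneqq(\nu(c)\nabla_h\bu,\nabla_h\bv)+\sum_{e\in\mathcal E_h}\int_e\nu(c)\Bigl(\frac{a_0}{h_e}\jump{\bu}\cdot\jump{\bv}-\mean{\nabla_h\bu}\bn_e\cdot\jump{\bv}-\mean{\nabla_h\bv}\bn_e\cdot\jump{\bu}\Bigr),\\
c_1^h(\by;\bu,\bv)&\coloneqq((\by\cdot\nabla_h)\bu,\bv)+\frac12\sum_{K\in\mathcal T_h}\int_{\partial K\setminus\partial\Omega}\bigl(\by\cdot\bn_K-|\by\cdot\bn_K|\bigr)(\bu^{\mathrm{ext}}-\bu)\cdot\bv ,
\end{align*}
where $\bu^{\mathrm{ext}}$ is the trace from outside $K$. We take the penalty $a_0$ large enough for coercivity, and enlarge $R$ so that $a_0\le R$. For $\by,\bv\in\bX_h$ and piecewise $H^2$ fields $\bu$, the following properties are standard (see, e.g., \cite{dipietro12}):
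\begin{subequations}\label{eq:forms}
\begin{gather}
a_1^h(c;\bv,\bv)\ge\frac{1}{2R}\|\bv\|_{1,h}^2,\qquad c_1^h(\by;\bv,\bv)\ge0,\qquad\|\bv\|_{L^6(\Omega)}\le C\|\bv\|_{1,h},\\
|a_1^h(c;\bu,\bv)|\lesssim\Bigl(\|\bu\|_{1,h}^2+\sum_Kh_K^2|\bu|_{2,K}^2\Bigr)^{1/2}\|\bv\|_{1,h},\\
|c_1^h(\by;\bu,\bv)|\le C\|\by\|_{1,h}\|\bu\|_{1,h}\|\bv\|_{1,h}.
\end{gather}
\end{subequations}
More precisely, by the discrete trace inequality the facet sum in $c_1^h$ is at most $CJ_h(\bu)\|\by\|_{L^4}\|\bv\|_{L^4}$. We denote by $\Pi_h:\bV\to\bX_h$ the BDM interpolant \cite{bbf} and by $\mathcal I_h$ the Scott--Zhang interpolant, and we use their usual local stability and approximation properties.

Let $0=t^0<\dots<t^J=T$ be time nodes, with steps $\Dt_j$ and meshes $\mathcal T_j$. Objects on $\mathcal T_j$ carry the index $j$ in place of $h$. Let $\ff^j$ be the mean of $\ff$ over the $j$-th step, and put $d_tU^j=(U^j-U^{j-1})/\Dt_j$. Starting from some $U^0\in\bX_0\times(w^D+\mathcal M_0^2)$, the backward Euler scheme seeks $U^j=(\bu^j,w^j)\in\bX_j\times(w^D+\mathcal M_j^2)$ such that
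\begin{subequations}\label{eq:scheme}
\begin{align}
(d_t\bu^j,\bv)+a_1^j(c^j;\bu^j,\bv)+c_1^j(\bu^j;\bu^j,\bv)&=(\bG(w^j)+\ff^j,\bv)&&\text{for all }\bv\in\bX_j,\\
(d_tw_i^j,\varphi)+\kappa_i(\nabla w_i^j,\nabla\varphi)+((\bu^j-\bb_i)\cdot\nabla w_i^j,\varphi)&=0&&\text{for all }\varphi\in\mathcal M_j,\ i=1,2.
\end{align}
\end{subequations}
This is the mixed method with the pressure eliminated and with $L^2$ projection between meshes. By Brouwer's theorem it is solvable if $\Dt_j$ is below the inverse of a polynomial number. Any Borel choice of solution at each step is allowed. We write $U_h=U_h[\ff]$ for the piecewise linear interpolant of the $U^j$ in time.

We need a conforming solenoidal lifting. Constructions of this type appear in \cite{verfurth19}.

\begin{lemma}\label{lem:lift}
There is a linear map $\cL_h:\bX_h\to\bV$ such that, for $p\in\{2,3\}$ and $K\in\mathcal T_h$,
\[
h_K^{-p}\|\bv-\cL_h\bv\|_{L^p(K)}^p+\|\nabla(\bv-\cL_h\bv)\|_{L^p(K)}^p\le C\sum_{e\cap K\ne\emptyset}h_e^{1-p}\|\jump{\bv}\|_{L^p(e)}^p .
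\]
\end{lemma}

\begin{proof}
Let $\bv_1\in\mathcal M_h^d$ be obtained by averaging $\bv$ at the interior Lagrange nodes. It satisfies the stated bound, by \cite{karakashian03} and scaling. For each interior facet $e$, add to $\bv_1$ a multiple of $\bn_e$ times the facet bubble, so that the result $\bv_2$ satisfies $\int_e(\bv_2-\bv)\cdot\bn_e=0$. This is possible because $\bv\cdot\bn_e$ is single-valued. By scaling, $\bv_2$ satisfies the same bound. On each element $K$, the function $\sdiv\bv_2=\sdiv(\bv_2-\bv)$ has mean zero. Subtract from $\bv_2$ its image under the Bogovski\u{\i} right inverse of the divergence \cite{galdi11}, transported to $K$ from the reference simplex. The correction vanishes on $\partial K$, and the $L^p$ norm of its gradient is at most $C\|\nabla(\bv_2-\bv)\|_{L^p(K)}$.
\end{proof}

For the {\it a priori} analysis we use one mesh of size $h$, a constant step $\Dt$, and $U^0=(\Pi_h\bu_0,\mathcal I_hw_0)$. Let $\mathcal S$ be the event that
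\[
\operatorname*{ess\,sup}_{0<t<T}\Bigl(\|U\|_{W^{1,\infty}(\Omega)}+\|U\|_{k+1}+\|\partial_tU\|_k+\|\partial_t^2U\|_0+\|\ff\|_0+\|\partial_t\ff\|_0\Bigr)\le R .
\]
Recall that $R$ may be arbitrarily large.

\begin{theorem}[{\it A priori} bound]\label{thm:apriori}
There is a polynomial $\Gamma$ with the following property. Let $U$ be a non-anticipating Leray--Hopf solution with $\PP(\mathcal S)>0$, and suppose that $\delta\coloneqq\sqrt T(h^k+\Dt)\le1/\Gamma$. Then there is a $\Gamma\delta$-perturbation $\tilde\ff$ of $\ff$ such that
\[
\tnorm{U-U_h[\tilde\ff]}\le\Gamma\delta\qquad\text{on }\mathcal S .
\]
In particular, if $\mathcal A$ and $\mathcal B$ are Borel sets of trajectories and $\mathcal B$ contains the closed $\Gamma\delta$-neighbourhood of $\mathcal A$ in the energy norm, then
\[
\PP(U_h[\ff]\in\mathcal B)\ge\Phi_{\Gamma\delta/\sigma}\bigl(\PP(\{U\in\mathcal A\}\cap\mathcal S)\bigr).
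\]
\end{theorem}

\begin{proof}
Fix a sample in $\mathcal S$ and run the scheme with an arbitrary force $\tilde\ff=\ff-\bphi$. Exact quantities are evaluated at $t^j$. Put
\[
\bz^j=\Pi_h\bu-\bu^j,\quad\theta^j=\mathcal I_hw-w^j,\quad\bchi=\bu-\Pi_h\bu,\quad\zeta=w-\mathcal I_hw,\quad\epsilon_h=h^k+\Dt .
\]
The strong residual of the momentum equation, without the pressure, belongs to $\bL^2(\Omega)$ and is orthogonal to $\bH\supset\bX_h$. Hence the discrete forms are consistent, and for $\bv\in\bX_h$,
\begin{equation}\label{eq:erru}
(d_t\bz^j,\bv)+a_1^h(c^j;\bz^j,\bv)+c_1^h(\bu^j;\bz^j,\bv)=(\bphi^j,\bv)+T_0(\bv),
\end{equation}
where
\begin{align*}
T_0(\bv)={}&(d_t\Pi_h\bu-\partial_t\bu+\ff(t^j)-\ff^j,\bv)-a_1^h(c^j;\bchi,\bv)-c_1^h(\bu^j;\bchi,\bv)\\
&+a_1^h(c^j;\bu,\bv)-a_1^h(c;\bu,\bv)-(((\bchi+\bz^j)\cdot\nabla)\bu,\bv)+(\bG(\zeta+\theta^j),\bv).
\end{align*}
Similarly, for $\varphi\in\mathcal M_h$,
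\begin{gather}
(d_t\theta_i^j,\varphi)+\kappa_i(\nabla\theta_i^j,\nabla\varphi)+((\bu^j-\bb_i)\cdot\nabla\theta_i^j,\varphi)=T_i(\varphi),\label{eq:errw}\\
T_i(\varphi)=\bigl(d_t\mathcal I_hw_i-\partial_tw_i-(\bu^j-\bb_i)\cdot\nabla\zeta_i-(\bchi+\bz^j)\cdot\nabla w_i,\varphi\bigr)-\kappa_i(\nabla\zeta_i,\nabla\varphi).\nonumber
\end{gather}
The field $\bu$ has no jumps and $|\nabla\bu|\le R$. By the trace inequality, the difference of the two viscous forms in $T_0$ is therefore $\lesssim\|c-c^j\|_1\|\bv\|_{1,h}$. Using \eqref{eq:forms}, the bound $\|\bu^j\|_{1,h}\lesssim1+\|\bz^j\|_{1,h}$ and the interpolation estimates, we obtain
\begin{align}
|T_0(\bv)|&\lesssim\bigl(\epsilon_h+\|\bz^j\|_0+\|\nabla\theta^j\|_0+h^k\|\bz^j\|_{1,h}\bigr)\|\bv\|_{1,h},\label{eq:T0}\\
|T_i(\varphi)|&\lesssim\bigl(\epsilon_h+\|\bz^j\|_0+h^k\|\bz^j\|_{1,h}\bigr)\|\nabla\varphi\|_0 .\nonumber
\end{align}

Test \eqref{eq:erru} with $2\Dt\,\bz^j$ and \eqref{eq:errw} with $2\Dt\,\theta_i^j$. The convective terms on the left are nonnegative and zero, respectively. Apply Young's inequality and add the results, with a polynomial weight $\lambda$ on the scalar equations, as in Lemma~\ref{lem:stab}. The terms $h^{2k}\|\bz^j\|_{1,h}^2$ can be absorbed if $\Gamma$ is large. Put $|\bv|^2=\|\bv\|_{1,h}^2/(8R)$, and on $(t^{j-1},t^j]$ define
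\[
\bz=\bz^j,\qquad E=\|\bz^j\|_0^2+\lambda\|\theta^j\|_0^2,\qquad D=|\bz^j|^2+\|\nabla\theta^j\|_0^2+\frac{\|\bz^j-\bz^{j-1}\|_0^2}{2\Dt},\qquad t^+=t^j .
\]
Since $\bphi^j$ is a time average, $\Dt(\bphi^j,\bz^j)$ is the integral of $(\bphi,\bz)$ over the step. Summing over the steps gives (H2) with $E_0=0$, a polynomial $L$, and $\varrho=L\epsilon_h$. Summing \eqref{eq:erru} over the steps between $t'$ and $t$, and using \eqref{eq:forms} and \eqref{eq:T0}, gives (H3) with $\mathcal V=\bX_h$, after enlarging $L$. Here we take the points $t_n$ among the time nodes, which is possible if $\Dt\le\varepsilon/12$. By \eqref{eq:S} and Lemma~\ref{lem:lift},
\[
\|\bv-S\bv\|_0\le2\|\bv-\cL_h\bv\|_0+C\ell\|\nabla\cL_h\bv\|_0\le C(h+\ell)\|\bv\|_{1,h}\qquad\text{for }\bv\in\bX_h .
\]
So (H1) holds, with $L\delta$ in place of $\delta$, if $L$ is large enough and $h\le\ell$. The conditions $h\le\ell$, $\Dt\le\varepsilon/12$ and $L\delta\le1$ all follow from $\delta\le1/\Gamma$ for a polynomial $\Gamma$.

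Outside $\mathcal S$, define $\bz$ by the same formula, with $\Pi_h\bu(t^j)$ replaced by zero if $\bu(t^j)\notin\bV$. Then $\bz[U,\tilde\ff]$ is admissible in Theorem~\ref{thm:transfer}. For the force $\tilde\ff$ given by that theorem, Lemma~\ref{lem:feedback} yields, on $\mathcal S$,
\begin{equation}\label{eq:discrete}
\max_j\bigl(\|\bz^j\|_0^2+\|\theta^j\|_0^2\bigr)+\sum_j\Bigl(\Dt\|\bz^j\|_{1,h}^2+\Dt\|\nabla\theta^j\|_0^2+\|\bz^j-\bz^{j-1}\|_0^2\Bigr)\lesssim\delta^2 .
\end{equation}
The error of interpolating $U$ in space and time is $\lesssim\delta$ in the energy norm. This proves the first assertion. On $\{U\in\mathcal A\}\cap\mathcal S$ we then have $U_h[\tilde\ff]\in\mathcal B$, and the second assertion follows from \eqref{eq:pert}.
\end{proof}

\section{{\it A posteriori} error analysis for the fully discrete method}\label{sec:apost}

We now let an adaptive algorithm choose the meshes and the steps. An \emph{algorithm} is a Borel map that assigns to each force a finite sequence of nodes, meshes and solutions of \eqref{eq:scheme}, with a fixed $U^0$. It has \emph{look-ahead} $\Dt_*$ if, for each $t$, its output on all steps with $t^{j-1}<t$ depends only on $\ff|_{(0,t+\Dt_*)}$. Every step-by-step strategy of refinement, coarsening and step rejection has this property if its trial steps are at most $\Dt_*$.

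For a piecewise polynomial $q$ of degree $k-1$ on $\mathcal T_j$, the residuals on elements $K$ and interior facets $e$ are
\begin{gather*}
\mathbf R_K\coloneqq\ff^j+\bG(w^j)-d_t\bu^j-(\bu^j\cdot\nabla)\bu^j+\sdiv(\nu(c^j)\nabla\bu^j)-\nabla q,\qquad\mathbf R_e\coloneqq\jump{\nu(c^j)\nabla_h\bu^j-q\mathbf I}\bn_e,\\
R_{i,K}\coloneqq-d_tw_i^j-(\bu^j-\bb_i)\cdot\nabla w_i^j+\kappa_i\Delta w_i^j,\qquad R_{i,e}\coloneqq\jump{\kappa_i\nabla w_i^j}\cdot\bn_e .
\end{gather*}
The spatial and temporal indicators are
\begin{align*}
\Psi_j^2&\coloneqq J_j(\bu^j)^2+\min_q\Bigl[\sum_Kh_K^2\Bigl(\|\mathbf R_K\|_{0,K}^2+\sum_i\|R_{i,K}\|_{0,K}^2\Bigr)+\sum_eh_e\Bigl(\|\mathbf R_e\|_{0,e}^2+\sum_i\|R_{i,e}\|_{0,e}^2\Bigr)\Bigr],\\
\Xi_j&\coloneqq\|\nabla_hU^j-\nabla_hU^{j-1}\|_0+J_{j-1}(\bu^{j-1}).
\end{align*}
Taking the discrete pressure for $q$ gives an upper bound for $\Psi_j$, which is the spatial indicator of \cite{bkmr} up to constant factors. With $N_j(\bv)^2\coloneqq\sum_{e\in\mathcal E_j}h_e\|\jump{\bv}\|_{0,e}^2$, put
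\[
\Theta_j\coloneqq\frac1{\Dt_j}\begin{cases}N_j(\bu^j-\bu^{j-1})&\text{if }\mathcal T_j=\mathcal T_{j-1},\\N_j(\bu^j)+N_{j-1}(\bu^{j-1})&\text{otherwise.}\end{cases}
\]
The accumulated estimator and the size of the computed solution are
\begin{align*}
\eta^2&\coloneqq\|U_0-U^0\|_0^2+\max_{0\le j\le J}N_j(\bu^j)^2+\sum_{j=1}^J\Bigl(\Dt_j(\Psi_j^2+\Xi_j^2+\Theta_j^2)+\int_{t^{j-1}}^{t^j}\|\ff-\ff^j\|_0^2\Bigr),\\
M&\coloneqq\max_{0\le j\le J}\Bigl(\|\nabla_h\bu^j\|_{L^3(\Omega)}+\Bigl(\sum_{e\in\mathcal E_j}h_e^{-2}\|\jump{\bu^j}\|_{L^3(e)}^3\Bigr)^{1/3}+\|w^j\|_{L^\infty(\Omega)}\Bigr).
\end{align*}
We say that a run \emph{passes the test $(R,\delta)$} if $M\le R$ and $\eta\le\delta$.

\subsection{Reliability}
Let $\tilde U=(\tilde\bu,\tilde w)$ be the piecewise linear interpolant in time of $\tilde U^j\coloneqq(\cL_j\bu^j,w^j)$. Let $\cR_i$ be its residuals for the force used in the run.

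\begin{lemma}\label{lem:residual}
If $M\le R$, then $\tilde U$ satisfies \eqref{eq:refbound}, and
\[
\tnorm{\tilde U-U_h}^2+\|U_0-\tilde U(0)\|_0^2+\sum_{i=0}^2\int_0^T\|\cR_i\|_*^2\lesssim\eta^2 .
\]
\end{lemma}

\begin{proof}
Put $\boldsymbol r^j=\bu^j-\cL_j\bu^j$. Lemma~\ref{lem:lift} with $p=3$ gives \eqref{eq:refbound}. With $p=2$, and by linearity when the mesh is unchanged, it gives
\begin{equation}\label{eq:r}
\|\boldsymbol r^j\|_0\le CN_j(\bu^j)\le CJ_j(\bu^j),\qquad\|\nabla_h\boldsymbol r^j\|_0\le CJ_j(\bu^j),\qquad\|d_t\boldsymbol r^j\|_0\le C\Theta_j .
\end{equation}
This bounds the first two terms. Let $t\in(t^{j-1},t^j)$. By \eqref{eq:lip} and \eqref{eq:r},
\begin{equation}\label{eq:time}
\sum_{i=0}^2\|\cN_i(\tilde U(t))-\cN_i(\tilde U^j)\|_*\lesssim\Xi_j+J_j(\bu^j).
\end{equation}
For piecewise $H^1$ fields $\bv$ define
\[
\cR^j(\bv)\coloneqq\bigl(\ff^j+\bG(w^j)-d_t\bu^j-(\bu^j\cdot\nabla_h)\bu^j,\bv\bigr)-(\nu(c^j)\nabla_h\bu^j,\nabla_h\bv).
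\]
For $\bv\in\bV$ we then have
\begin{align*}
\langle\cR_0,\bv\rangle={}&\cR^j(\bv)+(\ff-\ff^j+d_t\boldsymbol r^j,\bv)+\langle\cN_0(\tilde U^j)-\cN_0(\tilde U(t)),\bv\rangle\\
&+(\nu(c^j)\nabla_h\boldsymbol r^j,\nabla\bv)+\bigl((\bu^j\cdot\nabla_h)\boldsymbol r^j+(\boldsymbol r^j\cdot\nabla)\cL_j\bu^j,\bv\bigr).
\end{align*}
By \eqref{eq:r} and \eqref{eq:time}, the terms after the first are $\lesssim(\|\ff-\ff^j\|_0+\Theta_j+\Xi_j+\Psi_j)\|\nabla\bv\|_0$.

To bound the first term, put $\by=\bv-\Pi_j\bv$. We evaluate $\cR^j(\Pi_j\bv)$ by the scheme. To $\cR^j(\by)$ we add $(q,\sdiv\by)=0$ and integrate by parts on each element. On every facet, $\jump{\by}=-\jump{\Pi_j\bv}$ and $\jump{\by}\cdot\bn_e=0$. So the terms with $\mean{\nabla_h\bu^j}$ cancel, those with $\mean{q}$ vanish, and
\begin{align*}
\cR^j(\bv)={}&\sum_K\int_K\mathbf R_K\cdot\by-\sum_{e\not\subset\partial\Omega}\int_e\mathbf R_e\cdot\mean{\by}+\sum_e\int_e\nu(c^j)\jump{\bu^j}\cdot\Bigl(\frac{a_0}{h_e}\jump{\Pi_j\bv}-\mean{\nabla_h\Pi_j\bv}\bn_e\Bigr)\\
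&+c_1^j(\bu^j;\bu^j,\Pi_j\bv)-((\bu^j\cdot\nabla_h)\bu^j,\Pi_j\bv).
\end{align*}
The first line is $\lesssim\Psi_j\|\nabla\bv\|_0$, by interpolation and trace inequalities. The second line is the facet sum of $c_1^j$, which is $\lesssim J_j(\bu^j)\|\nabla\bv\|_0$. This bounds $\cR_0$.

For $\varphi\in H_0^1(\Omega)$, testing the scheme with $\mathcal I_j\varphi$ and using $\sdiv\boldsymbol r^j=0$ gives
\begin{align*}
\langle\cR_i,\varphi\rangle={}&\sum_K\int_KR_{i,K}(\varphi-\mathcal I_j\varphi)-\sum_{e\not\subset\partial\Omega}\int_eR_{i,e}(\varphi-\mathcal I_j\varphi)\\
&-(w_i^j\boldsymbol r^j,\nabla\varphi)+\langle\cN_i(\tilde U^j)-\cN_i(\tilde U(t)),\varphi\rangle .
\end{align*}
This is $\lesssim(\Psi_j+\Xi_j)\|\nabla\varphi\|_0$. It remains to square and integrate in time.
\end{proof}

\begin{theorem}[Statistical reliability]\label{thm:main}
Assume the hypotheses of Section~\ref{sec:weak}. There is a polynomial $\Gamma=CR^a$, independent of $T$, $\sigma$ and $U_0$, such that the following holds for every $0<\delta\le1/\Gamma$, every algorithm with look-ahead at most $1/\Gamma$, and every non-anticipating Leray--Hopf solution $U$. Let $\mathcal G\subset\mathbb F$ be the set of forces whose run passes the test $(R,\delta)$.
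\begin{enumerate}
\item[(i)] There is a $\Gamma\delta$-perturbation $\tilde\ff$ of $\ff$ such that $\tnorm{U-U_h[\tilde\ff]}\le\Gamma\delta$ almost surely on $\{\tilde\ff\in\mathcal G\}$.
\item[(ii)] If $\mathcal A$ and $\mathcal B$ are Borel sets of trajectories and $\mathcal B$ contains the closed $\Gamma\delta$-neighbourhood of $\mathcal A$ in the energy norm, then
\[
\PP(U\in\mathcal B)\ \ge\ \Phi_{\Gamma\delta/\sigma}\bigl(\PP(U_h[\ff]\in\mathcal A,\ \ff\in\mathcal G)\bigr).
\]
\item[(iii)] If $Q$ is a Borel functional with values in $[0,1]$ and Lipschitz constant $L_Q$ in the energy norm, then
\[
\bigl|\EE\,Q(U)-\EE\,Q(U_h[\ff])\bigr|\le\PP(\ff\notin\mathcal G)+\Gamma\delta\Bigl(L_Q+\frac1\sigma\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For any force $\tilde\ff$, let $\tilde U$ be the reconstruction of its run, and put $\bz[U,\tilde\ff]=\bu-\tilde\bu$. Suppose that $\tilde\ff\in\mathcal G$. Lemmas~\ref{lem:stab} and~\ref{lem:residual}, together with \eqref{eq:S}, show that (H1)--(H3) hold with $\mathcal V=\bV$, $t^+=t$, $E_0=E(0)$, a polynomial $L$, and $\Gamma_1\delta$ in place of $\delta$, where $\Gamma_1$ is polynomial. The numbers $L$ and $\Gamma_1$ do not depend on the sample.

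Choose $\Gamma\ge\max\{\Gamma_1,12/\varepsilon\}$. Then $\Gamma_1\delta\le1$ and the look-ahead is at most $\varepsilon/12$, so Theorem~\ref{thm:transfer} applies to $\bz$. It provides a $(CL^{10r+1}\Gamma_1\delta)$-perturbation $\tilde\ff$ for which \eqref{eq:feedback} holds. On $\{\tilde\ff\in\mathcal G\}$, Lemma~\ref{lem:feedback} gives $\tnorm{U-\tilde U}\lesssim\delta$, and Lemma~\ref{lem:residual} gives $\tnorm{\tilde U-U_h[\tilde\ff]}\lesssim\delta$. Enlarging $\Gamma$ proves (i).

By (i), $\PP(U\in\mathcal B)\ge\PP(U_h[\tilde\ff]\in\mathcal A,\ \tilde\ff\in\mathcal G)$. The last event depends on $\tilde\ff$ alone, so (ii) follows from \eqref{eq:pert}.

For (iii), put $A=\Gamma\delta/\sigma$. By \eqref{eq:PhiA} and \eqref{eq:pert}, the laws of $\ff$ and $\tilde\ff$ differ by at most $A/\sqrt{2\pi}$ on every Borel set. Hence $|\EE Q(U_h[\tilde\ff])-\EE Q(U_h[\ff])|\le A/\sqrt{2\pi}$. Moreover, by (i),
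\[
|\EE Q(U)-\EE Q(U_h[\tilde\ff])|\le\PP(\tilde\ff\notin\mathcal G)+L_Q\Gamma\delta\le\PP(\ff\notin\mathcal G)+A/\sqrt{2\pi}+L_Q\Gamma\delta .
\]
Adding the two bounds proves (iii).
\end{proof}

Part (iii) contains \eqref{eq:intro}. Part (ii) also applies to rare events, because $\Phi_A(q)$ is close to $q$ in relative terms as soon as $A(1+\sqrt{\log(1/q)})$ is small. The constants are the same for all solutions, so a computation also limits how much the laws of two different non-anticipating Leray--Hopf solutions can differ.

\subsection{Verification of regularity}
The same test bounds the probability of a singularity. In contrast to the deterministic criteria of \cite{ccrt,dashti08,brunk25}, the tolerance is not exponentially small.

\begin{corollary}\label{cor:regular}
Let $d=3$, let $\Omega$ be convex, let $\nu$ be constant, and let $\bu_0\in\bV$ with $\|\nabla\bu_0\|_0\le R$. Let $\mathcal G'$ be the set of $\ff\in\mathcal G$ such that $\int_I\|\ff\|_0^2\le R^2$ for all intervals $I\subset(0,T)$ of length one. Under the assumptions of Theorem~\ref{thm:main}, and with a larger polynomial $\Gamma$,
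\[
\PP\bigl(\bu\in L^\infty(0,T;\bV)\bigr)\ge\Phi_{\Gamma\delta/\sigma}\bigl(\PP(\ff\in\mathcal G')\bigr).
\]
\end{corollary}

\begin{proof}
Take $\tilde\ff$ from Theorem~\ref{thm:main}(i). By \eqref{eq:pert}, it suffices to prove that $\bu\in L^\infty(0,T;\bV)$ on $\{\tilde\ff\in\mathcal G'\}$. On this event, $\bu$ is a Leray--Hopf solution of the Navier--Stokes equations with force $\mathbf F=\ff+\bG(w)$, and $\int_I\|\mathbf F\|_0^2\lesssim1$ on unit intervals. Moreover, $\|\nabla_h\bu_h\|_0\le CR$ and $\int_0^T\|\nabla_h(\bu-\bu_h)\|_0^2\lesssim\delta^2$.

Call $t'$ good if $\|\nabla\bu(t')\|_0\le CR+1$ and the energy inequality holds from $t'$. Then $0$ is good, and the times that are not good have measure $\lesssim\delta^2$. The Stokes problem on $\Omega$ is $H^2$-regular \cite{dauge89}. Hence the classical inequality
\[
\frac{\mathrm d}{\mathrm dt}\|\nabla\bv\|_0^2\le C\nu^{-3}\|\nabla\bv\|_0^6+C\nu^{-1}\|\mathbf F\|_0^2
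\]
holds for Galerkin approximations in the Stokes eigenfunctions. Starting from any good time $t'$, it yields a solution that is bounded in $\bV$ on $[t',t'+T_*]\cap[0,T]$, where $1/T_*$ is polynomial. By Serrin's uniqueness theorem \cite[Chapter~V]{sohr01}, a Leray--Hopf solution coincides with a solution in $L^\infty(\bV)$ that has the same data. So $\bu$ is bounded in $\bV$ on that interval, uniformly in $t'$. If $\Gamma$ is large enough, the times that are not good have measure less than $T_*$, and these intervals cover $[0,T]$.
\end{proof}

\subsection{Size of the estimator}
It remains to show that passing the test does not itself require an exponentially fine mesh. In the next theorem the constants also depend on the quasi-uniformity of the mesh.

\begin{theorem}\label{thm:pass}
There is a polynomial $\Gamma\ge R$ with the following property. In the setting of Theorem~\ref{thm:apriori}, let $k\ge2$, let the mesh be quasi-uniform, and let $h^2\le\Dt\le2h^2$ and $h\le1/(\Gamma T)$. Then
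\[
\PP\bigl(\text{the run passes the test }(\Gamma,\Gamma Th)\bigr)\ge\Phi_{\Gamma\sqrt Th^2/\sigma}\bigl(\PP(\mathcal S)\bigr).
\]
\end{theorem}

\begin{proof}
Take $\tilde\ff$ from Theorem~\ref{thm:apriori}. By \eqref{eq:pert}, it suffices to show that its run has $M\lesssim1$ and $\eta\lesssim Th$ on $\mathcal S$. By \eqref{eq:discrete},
\[
\max_j\bigl(\|\bz^j\|_0^2+\|\theta^j\|_0^2\bigr)+\sum_j\|\bz^j-\bz^{j-1}\|_0^2\lesssim Th^4 .
\]
Write $U^j=(\Pi_h\bu-\bz^j,\mathcal I_hw-\theta^j)$. The stability of the interpolants and inverse inequalities give $M\lesssim1+h^{-3/2}\sqrt Th^2\lesssim1$, and
\[
\|d_tU^j\|_0+\|\nabla_h^2U^j\|_0+\|\nabla w^j\|_{L^6(\Omega)}\lesssim\sqrt T .
\]
Also $\|\tilde\ff\|_{H^1(0,T;\bL^2(\Omega))}\lesssim\sqrt T$. With $q=0$, the element residuals therefore contribute $\lesssim T^2h^2$ to $\eta^2$, and the oscillation of the force contributes $\lesssim T\Dt^2$.

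The exact solution and its gradient have no jumps, and $\nu(c^j)$ is continuous. Interpolation and inverse inequalities thus show that the facet terms of $\Psi_j$, as well as $\Xi_j$, $N_j(\bu^j)$ and the initial error, are $\lesssim\sqrt Th$. Finally,
\[
\sum_j\Dt\,\Theta_j^2\lesssim Th^{2k}+\frac1{\Dt}\sum_j\|\bz^j-\bz^{j-1}\|_0^2\lesssim Th^2 .\qedhere
\]
\end{proof}

Combining Theorem~\ref{thm:pass} with Theorem~\ref{thm:main}, in which $R$ is replaced by $\Gamma$, gives the following statement. For $0<\mathrm{tol},\sigma\le1$ and $L_Q\le1$, the computable bound in Theorem~\ref{thm:main}(iii) is at most $1-\PP(\mathcal S)+\mathrm{tol}$ as soon as
\[
h\le\frac{\sigma\,\mathrm{tol}}{CR^aT}.
\]
The number of unknowns needed to compute and certify the statistics of a smooth flow is thus polynomial in $R$, $T$, $1/\sigma$ and $1/\mathrm{tol}$, however unstable the flow is.

\section{An example: onset of convection}\label{sec:example}

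We show that the random force is necessary and that the ratio $\delta/\sigma$ has the correct order. Let $\nu$ be constant, $\beta=v_{\mathrm p}=0$, $\bg=-\be_d$ and $w^D=(\alpha x_d,0)$, so that saltier water lies on top. Then $U_{\mathrm{rest}}=(\boldsymbol0,w^D)$ is a steady state of the unforced problem. We take $c=0$ and write $X=(\bu,y)$ with $y=s-\alpha x_d$. The linear part of the equation for $X$ is given by the symmetric form with
\[
\mathfrak a(X,X)=\nu\|\nabla\bu\|_0^2+\kappa_1\|\nabla y\|_0^2+2\alpha(y,u_d)\qquad\text{on }\bV\times H_0^1(\Omega).
\]
The choice $y=-u_d$ shows that its lowest eigenvalue $-\gamma$ is negative for large $\alpha$. Fix such an $\alpha$ and an eigenfunction $X_*=(\bu_*,y_*)$ with $\|X_*\|_0=1$. Let $U^\pm$ be Leray--Hopf solutions with $X(0)=\pm\delta X_*$, and put $Q(U)=(X(T),X_*)$. In this section the constants depend on the fixed parameters.

\begin{theorem}\label{thm:sharp}
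Let $\ff_1$ be a centred Gaussian force that is stationary in time. There is $c_0>0$ such that the following holds.
\begin{enumerate}
\item[(i)] If $\ff=\boldsymbol0$ and $\delta e^{\gamma T}\le c_0$, then $\pm Q(U^\pm)\ge\frac12\delta e^{\gamma T}$.
\item[(ii)] Let $\ff=\sigma\ff_1$. For every $A>0$ there is $\vartheta>0$ such that, if $\sigma=\vartheta e^{-\gamma T}$ and $\delta=A\sigma$, then
\[
\PP\bigl(\pm Q(U^\pm)\ge A\vartheta/2\bigr)\ge\Phi(c_0\delta/\sigma).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=\delta+\int_0^\infty e^{-\gamma t}\|\ff\|_0$. The sum of the inequalities \eqref{eq:energy} is
\[
\tfrac12\|X(t)\|_0^2+\int_0^t\mathfrak a(X,X)\le\tfrac12\delta^2+\int_0^t(\ff,\bu).
\]
Since $\mathfrak a(X,X)\ge-\gamma\|X\|_0^2$, Gronwall's lemma gives $\|X(t)\|_0\le me^{\gamma t}$. The same inequality then gives $\int_0^t\|\nabla X\|_0^2\le Cm^2e^{2\gamma t}$, and hence $\int_0^Te^{-\gamma t}\|\nabla X\|_0^2\le Cm^2e^{\gamma T}$. Test the equations with $e^{\gamma(T-t)}X_*$. The convective terms tested with $X_*$ are at most $C\|\nabla X\|_0^2$, so
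\[
\Bigl|Q(U^\pm)-e^{\gamma T}\Bigl(\pm\delta+\int_0^Te^{-\gamma t}(\ff,\bu_*)\Bigr)\Bigr|\le Cm^2e^{2\gamma T}.
\]
This proves (i). In case (ii) it reads
\[
\bigl|Q(U^\pm)/\vartheta\mp A-Z\bigr|\le C\vartheta(A+m_1)^2,\qquad m_1\coloneqq\int_0^\infty e^{-\gamma t}\|\ff_1\|_0 ,
\]
where $Z$ is a centred Gaussian variable with variance at most $\varsigma^2\coloneqq1+\EE m_1^2$. We have $\PP(\pm Z\ge-A/4)\ge\Phi(A/(4\varsigma))$. The probability that the right-hand side exceeds $A/4$ does not depend on $T$ and tends to zero with $\vartheta$. This proves (ii) for any $c_0\le1/(5\varsigma)$.
\end{proof}

Consider a run started from $U_{\mathrm{rest}}$. Its initial error is $\delta$ for both $U^+$ and $U^-$. If $\ff=\boldsymbol0$, then $U^j=U_{\mathrm{rest}}$ solves \eqref{eq:scheme} on every mesh, and $\eta\to\delta$ as the mesh is refined. By (i), the ratio of error to estimator is then at least $e^{\gamma T}/4$ on fine meshes. Without the random force there is therefore no reliability constant independent of $T$.

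If $\ff=\sigma\ff_1$, one of the events $\{Q(U_h)\le0\}$ and $\{Q(U_h)\ge0\}$ has probability at least $1/2$, however fine the discretisation. Suppose it is the first. By (ii), the probability that $U^+$ lies at distance less than $A\vartheta/2$ from the set $\{Q\le0\}$ is at most $\Phi_{c_0\delta/\sigma}(1/2)$. As $T\to\infty$, this distance stays fixed while $\delta\to0$. An initial error $\delta$ thus shifts probabilities by an amount of order $\delta/\sigma$ for any method, which is the order in Theorem~\ref{thm:main}(ii).

\end{document}
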